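\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}
\calclayout
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\OC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\cvg}{\mathrm{cvg}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ord}{\mathrm{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Covering gonalities of complete intersections via valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We give a short proof that, in any characteristic, a very general complete intersection of multidegree $(d_1,\ldots,d_r)$ in $\PP^N$ has covering gonality at least $d-N+1$, where $d=d_1+\cdots+d_r$. This contains Smith's bound $\frac{d-N+2}{2}$. The proof uses only valuations and the reciprocity law on a curve. We also give a short proof of Smith's theorem on plane sections of Chow nondegenerate varieties.
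\end{abstract}
\maketitle

\section{Introduction}
The \emph{gonality} of a smooth projective curve is the least degree of a nonconstant rational function on it. Bastianelli, De Poi, Ein, Lazarsfeld and Ullery \cite{BDELU17} studied an extension of this invariant to complex varieties of any dimension, the least gonality of a family of curves covering the variety. Over an arbitrary field we use Smith's formulation.

\begin{definition}[\cite{Smi22}, Definition 1.1]
The \emph{covering gonality} $\cvg(X)$ of an irreducible proper variety $X$ over a field $k$ is the least degree of $\pi$ among diagrams of irreducible $k$-varieties
\begin{equation}\label{cvg}
\begin{tikzcd}
\OC \arrow[r,"f"] \arrow[d,"\pi"] & X\\
\PP^1\times B
\end{tikzcd}
\end{equation}
in which $\pi$ is finite and surjective, and $f$ is dominant and generically finite.
\end{definition}

Let $X\subset\PP^N$ be a smooth complete intersection of multidegree $(d_1,\ldots,d_r)$, and put $d=\sum d_\nu$. If $f$ is separable, pulling back canonical forms gives $\deg\pi\geq d-N+1$; see \cite[Theorem A]{BDELU17} and \cite[Proposition 1.2]{Smi22}. Without separability this can fail, since in positive characteristic there are unirational Fermat surfaces of arbitrarily large degree \cite{SK79}. Smith \cite[Theorem 1.4]{Smi22} proved that a very general $X$ nevertheless satisfies
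\begin{equation}\label{smith}
\cvg(X)\geq\frac{d-N+2}{2}.
\end{equation}
His proof starts from work of Riedl and Woolf \cite{RW18} on zero-cycles, which rests on Katz's theorem on the coniveau of complete intersections, the decomposition of the diagonal, alterations and the hard Lefschetz theorem in $\ell$-adic cohomology. He combines it with a variant of the Grassmannian technique of Riedl and Yang \cite{RY20}. We give a direct argument which needs none of these, and which gives the same bound as in the separable case.

\begin{theorem}\label{mainCI}
Let $X\subset\PP^N$ be a very general complete intersection of positive dimension and multidegree $(d_1,\ldots,d_r)$ over an uncountable field $k$. Then
\[
\cvg(X)\geq d-N+1.
\]
More precisely, this holds whenever the coefficients of the equations of $X$ are algebraically independent over the prime field.
\end{theorem}

This implies (\ref{smith}) when $d\geq N$, and (\ref{smith}) is trivial otherwise. Equality holds for plane curves of degree at least $2$.

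The idea is to replace the form $d\log u_1\wedge\cdots\wedge d\log u_N$ by the rational number $\det(v(u_1),\ldots,v(u_N))$, where $v$ is a valuation with values in $\QQ^N$ and the $u_j$ are ratios of linear forms. Frobenius kills the form, but it only rescales the number. Reciprocity shows that these numbers add up to zero over a generic fiber of $\pi$. If the fiber has at most $d-N$ points, we can choose $v$ and the $u_j$ so that one of the numbers is positive and none is negative.

The outline is modeled on the argument with canonical forms in \cite{BDELU17}, and several ingredients have precedents. Pencils containing a reducible member are a classical tool; Chen, Church and Zhao \cite{CCZ24} use them to obtain bounds over $\mathbb C$ that are multiplicative in the degrees. The Milnor symbol of the coordinates on a pencil of toric hypersurfaces is studied by Doran and Kerr \cite{DK11}. Tropical forms, of which our determinant is an instance, are used to obstruct rational equivalence of tropical zero-cycles by Sheridan and I.~Smith \cite{SS21}. Valuations attached to flags are standard. The step we have not seen elsewhere is the choice of flag in Lemma \ref{positive}, which prevents cancellation.

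In \cite{Smi22}, the bound (\ref{smith}) is deduced from a general theorem on plane sections of Chow nondegenerate varieties. We do not need that theorem, but we reprove it, with its original bound, as Theorem \ref{sections}. A count of transcendence degrees takes the place of the parameter spaces and the Grassmannian lemma.

Section \ref{formal} lists the properties of valuations that we use. Section \ref{bounds} proves Theorems \ref{mainCI} and \ref{sections}, independently of each other. Section \ref{reciprocitySection} derives our form of the reciprocity law from the textbook one.

\section{Formal properties of valuations}\label{formal}
Let $k_0\subset\Omega$ be algebraically closed fields. Order $\QQ^N$ lexicographically, and let $v\colon\Omega^*\to\QQ^N$ be a valuation, with $v(0)=\infty$. All valuations are assumed trivial on $k_0$.

Let $\ell_0,\ldots,\ell_N$ be a basis of the linear forms on $\PP^N_{k_0}$. Its \emph{vertices} are the $N+1$ points at which all but one of the $\ell_j$ vanish. Put $u_j=\ell_j/\ell_0$. For a point $z\in\PP^N(\Omega)$ at which no $\ell_j$ vanishes, define
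\[
\delta(z)=\det\bigl(v(u_1(z)),\ldots,v(u_N(z))\bigr)\in\QQ,
\]
where the values of $v$ are written as columns. For $N=0$ this is the empty determinant $1$.

\begin{proposition}\label{properties}\leavevmode
\begin{enumerate}
\item If no $\ell_j$ vanishes at $z$, and $z$ is defined over a subfield of $\Omega$ of transcendence degree less than $N$ over $k_0$, then $\delta(z)=0$.
\item Let $G$ be a form of degree $m\geq1$ over $k_0$ vanishing at no vertex. Suppose that $z\in\PP^N(\Omega)$ satisfies
\[
v(G(z))>m\min_j v(\ell_j(z)),
\]
as it does if $G(z)=0$. Then $v(\ell_j(z))=v(\ell_{j'}(z))<\infty$ for some $j\neq j'$. In particular, $\delta(z)=0$ if $\delta(z)$ is defined.
\end{enumerate}
\end{proposition}
\begin{proof}
In (1), the $u_j(z)$ satisfy a nonzero polynomial over $k_0$. Two of its monomials must have the same value, and this is a linear relation among the columns $v(u_j(z))$.

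In (2), write $G$ as a polynomial in the $\ell_j$. Each $\ell_j^m$ has a nonzero coefficient. If the minimum were attained at only one $j$, the term in $\ell_j^m$ would have smaller value than every other term, and we would get $v(G(z))=m\,v(\ell_j(z))$. So it is attained twice. If $\delta(z)$ is defined, its matrix then has a zero column or two equal columns.
\end{proof}

Now let $C$ be a smooth projective connected curve over $\Omega$, and choose a local parameter $\xi_P$ at each $P\in C(\Omega)$. Write $h\in\Omega(C)^*$ as $\xi_P^{\ord_P h}\,\epsilon$ with $\epsilon$ a unit at $P$, and set
\[
v_P(h)=\bigl(\ord_P h,\ v(\epsilon(P))\bigr)\in\QQ^{N+1}.
\]

\begin{proposition}\label{reciprocity}
For any $h_0,\ldots,h_N\in\Omega(C)^*$,
\[
\sum_{P\in C(\Omega)}\det\bigl(v_P(h_0),\ldots,v_P(h_N)\bigr)=0.
\]
\end{proposition}

For $N=0$ this says that a principal divisor has degree zero, and for $N=1$ it is $v$ applied to Weil reciprocity. In general it is $v$ applied to Suslin's extension of that law, as we check in Section \ref{reciprocitySection}.

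\section{Lower bounds for covering gonalities}\label{bounds}
We say that a list of linear forms on $\PP^N$ is in \emph{general position} if any $N+1$ of its members are linearly independent. The following lemma plays the role that separation of points by canonical forms plays in \cite{BDELU17}. We prove it after deducing the theorem.

\begin{lemma}\label{positive}
Let $\Omega$ be an algebraic closure of $k_0(\PP^N)$ and $x_1\in\PP^N(\Omega)$ the generic point. Let $e\geq1$, and let $\LL$ be a list of at least $N+e$ linear forms over $k_0$ in general position. Let $x_2,\ldots,x_e\in\PP^N(\Omega)$ be points at which no member of $\LL$ vanishes; repetitions among $x_1,\ldots,x_e$ are allowed. Then there are $N+1$ members $\ell_0,\ldots,\ell_N$ of $\LL$ and a valuation $v\colon\Omega^*\to\QQ^N$ such that
\[
\delta(x_1)>0\qquad\text{and}\qquad\delta(x_i)\geq0\ \text{ for all }i.
\]
\end{lemma}

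\begin{proof}[Proof of Theorem \ref{mainCI}]
Suppose there is a diagram (\ref{cvg}) with $\deg\pi\leq d-N$. Let $\Omega$ be an algebraic closure of $k(\OC)$, and let $x\in X(\Omega)$ be the generic point of $X$ given by $f$. Let $\FF\subset\bar k\subset\Omega$ be the algebraic closures of the prime field and of $k$.

We first find a field $k_0$ over which $x$ is the generic point of $\PP^N$. Let $\LL$ consist of the forms $T_0+\alpha T_1+\cdots+\alpha^NT_N$ for $d$ distinct elements $\alpha\in\FF$. They are in general position, by Vandermonde's determinant. None vanishes at $x$, because the generic complete intersection $X$ meets every hyperplane defined over $\FF$ properly. Divide $\LL$ into groups of sizes $d_1,\ldots,d_r$, with products $L_1,\ldots,L_r$, and write the equations of $X$ as
\[
F_\nu=G_\nu+t_\nu L_\nu\qquad(1\leq\nu\leq r),
\]
where $t_\nu$ is the coefficient of $T_0^{d_\nu}$ in $F_\nu$. Then $G_\nu$ has no term in $T_0^{d_\nu}$. The other coefficients of the $G_\nu$, together with the $t_\nu$, are algebraically independent over $\FF$. So the only $\FF$-point at which $G=G_1\cdots G_r$ vanishes is $[1:0:\cdots:0]$, and no member of $\LL$ vanishes there. Consequently:
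\begin{itemize}
\item[(a)] $G$ is nonzero at every point where $N$ members of $\LL$ vanish;
\item[(b)] $G$ is zero at every point of $X$ where some member of $\LL$ vanishes.
\end{itemize}
Extend these independent elements to a transcendence basis of $\bar k/\FF$, omit $t_1,\ldots,t_r$, and let $k_0\subset\bar k$ be the algebraic closure of the field generated by the rest. Then $G$ is defined over $k_0$, and $\Omega$ has transcendence degree $r+\dim X=N$ over $k_0$. Since $t_\nu=-G_\nu(x)/L_\nu(x)$ lies in $k_0(x)$, the field $\Omega$ is algebraic over $k_0(x)$. Thus $k_0(x)=k_0(\PP^N)$.

Next we pass to the generic curve of the family. Let $E\subset\Omega$ be the algebraic closure of $k(B)$; it has transcendence degree $N-1$ over $k_0$. The compositum $E\cdot k(\OC)$ is the function field of a smooth projective curve $C$ over $E$. The map $f$ gives a morphism $\phi\colon C\to X_E$, and the coordinate on $\PP^1$ gives a function $g$ on $C$ of some degree $e$ with $1\leq e\leq d-N$. The inclusion $E(C)\subset\Omega$ is a point $p_1\in C(\Omega)$ with $\phi(p_1)=x$. On $C_\Omega$, the function $h=g-g(p_1)$ has divisor
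\[
p_1+\cdots+p_e-q_1-\cdots-q_e,
\]
with points repeated according to multiplicity. The $q_i$ are the poles of $g$, so they are defined over $E$. Each $p_i$ lies over the generic point of $C$, since $g(p_i)=g(p_1)\notin E$. Hence no member of $\LL$ vanishes at $x_i=\phi(p_i)$.

Choose $\ell_0,\ldots,\ell_N$ and $v$ by Lemma \ref{positive}, and regard the $u_j$ as functions on $C_\Omega$. Apply Proposition \ref{reciprocity} to $h,u_1,\ldots,u_N$. There are two kinds of points $P$.
\begin{itemize}
\item Suppose some $\ell_j$ vanishes at $\phi(P)$. By (a), (b) and Proposition \ref{properties}(2), there are two of the forms $\ell_0,\ldots,\ell_N$ that are nonzero at $\phi(P)$ and have the same valuation there. Their ratio is killed by $v_P$. So two of the vectors $0,v_P(u_1),\ldots,v_P(u_N)$ coincide, and $P$ contributes $0$.
\item Otherwise every $u_j$ is a unit at $P$. Expanding along the first row shows that $P$ contributes $\ord_P(h)\,\delta(\phi(P))$. If $P$ is one of the $q_i$, this is $0$ by Proposition \ref{properties}(1).
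\end{itemize}
Only the zeros of $h$ remain, so $\delta(x_1)+\cdots+\delta(x_e)=0$. But this sum is positive by Lemma \ref{positive}, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{positive}]
We use induction on $N$. For $N=0$ we have $\delta=1$. For $N\geq1$, pick any $\ell_1\in\LL$ and let $H$ be its hyperplane. Extend the order of vanishing along $H$ to a valuation $w\colon\Omega^*\to\QQ$. Its residue field $\Omega'$ is an algebraic closure of $k_0(H)$. Scale the coordinates of each $x_i$ so that their least $w$-value is $0$, and reduce them to get $\bar x_i\in\PP^N(\Omega')$. Each index $i$ is of exactly one of the following types:
\begin{itemize}
\item[(I)] $\ell_1$ vanishes at $\bar x_i$, and no other member of $\LL$ does;
\item[(II)] no member of $\LL$ vanishes at $\bar x_i$;
\item[(III)] some member $\lambda_i\neq\ell_1$ of $\LL$ vanishes at $\bar x_i$.
\end{itemize}
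The index $1$ has type (I), since $\bar x_1$ is the generic point of $H$. Let $s$ be the number of indices of type (I). Remove from $\LL$ the form $\ell_1$ and one form $\lambda_i$ for each $i$ of type (III). At least
\[
(N+e)-1-(e-s)=(N-1)+s
\]
forms remain, and their restrictions to $H$ are in general position. Apply the induction hypothesis to these forms and the $s$ points $\bar x_i$ of type (I). It gives forms $\ell_0,\ell_2,\ldots,\ell_N$ and a valuation $v'\colon(\Omega')^*\to\QQ^{N-1}$. Write $\delta'$ for the resulting determinant on $H$.

Let $v$ be the composite of $w$ and $v'$. Explicitly, choose $\varpi\in\Omega$ with $w(\varpi)=1$ and a compatible system of rational powers of $\varpi$, and put
\[
v(a)=\Bigl(w(a),\ v'\bigl(\overline{a\varpi^{-w(a)}}\bigr)\Bigr)\in\QQ\times\QQ^{N-1}.
\]
The first row of the matrix defining $\delta(x_i)$ is $\bigl(w(u_1(x_i)),\ldots,w(u_N(x_i))\bigr)$. In type (I), its first entry is positive and the others vanish, so
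\[
\delta(x_i)=w(u_1(x_i))\,\delta'(\bar x_i).
\]
This is nonnegative, and positive for $i=1$. In type (II), the first row vanishes, so $\delta(x_i)=0$. In type (III), we have $w(\lambda_i(x_i))>0=\min_j w(\ell_j(x_i))$, and therefore $v(\lambda_i(x_i))>\min_j v(\ell_j(x_i))$. The form $\lambda_i$ is not among $\ell_0,\ldots,\ell_N$, so by general position it vanishes at none of their vertices. Proposition \ref{properties}(2) gives $\delta(x_i)=0$.
\end{proof}

This completes the proof of Theorem \ref{mainCI}, and we turn to plane sections of other varieties. For the rest of the section, $k$ is uncountable and algebraically closed. Following \cite{Smi22}, an irreducible projective variety $X$ over $k$ is \emph{Chow nondegenerate} if there is no divisor $Y\subset X$ for which $\CH_0(Y)\to\CH_0(X)$ is onto.

\begin{theorem}[\cite{Smi22}, Theorem 3.3]\label{sections}
Let $X\subset\PP^N_k$ be Chow nondegenerate of dimension $n$, and let $0\leq c<n$. The intersection $X'$ of $X$ with a very general plane of codimension $c$ satisfies $\cvg(X')\geq\frac{c+3}{2}$.
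\end{theorem}

If $X$ is defined over a countable subfield $K\subset k$, call a point of $X(k)$ \emph{$K$-generic} if it lies on no proper closed subset defined over $K$. On an irreducible curve containing one such point, all but countably many points are $K$-generic. The next lemma is a standard fact of the kind used in \cite{BS83}.

\begin{lemma}\label{spread}
Let $X$ and a hypersurface section $Y\subsetneq X$ be defined over a countable algebraically closed field $K\subset k$. Suppose $mx$ lies in the image of $\CH_0(Y)\to\CH_0(X)$ for some $K$-generic point $x$ and some $m\geq1$. Then this map is onto.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{sections}]
We may assume $X\not\subset\{T_0=0\}$, and we identify points with $T_0\neq0$ with vectors in $k^N$. Let $K_0\subset k$ be a countable algebraically closed field of definition of $X$. Write the plane as
\[
a_i\cdot z=b_i\qquad(1\leq i\leq c),
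\]
where the $b_i$ and the entries of the $a_i\in k^N$ are algebraically independent over $K_0$. Put $e=\cvg(X')$.

We begin with the same count as Smith. Normalizing a component of a very general curve in a covering family gives a smooth projective curve $C$, a map $g\colon C\to\PP^1$ of degree at most $e$, and a nonconstant map $\phi\colon C\to X'$ whose image contains a $K_0(a,b)$-generic point of $X'$. Take a fiber $D$ of $g$ whose image meets $\{T_0=0\}$. Then choose a $K_0(a,b)$-generic point $x=\phi(p)$ outside $\phi(D)$. The fiber through $p$ is linearly equivalent to $D$. Hence a positive multiple of $x$ is rationally equivalent on $X$ to a cycle supported on
\[
\{T_0=0\}\cup\{z_1,\ldots,z_s\},\qquad z_i\in k^N\setminus\{x\},\quad s\leq2e-2,
\]
where the $z_i$ lie on $X'$. It suffices to show that $s>c$.

Suppose $s\leq c$. We construct countable algebraically closed fields $K_0\subset K_1\subset\cdots\subset K_s\subset k$ such that
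\begin{itemize}
\item[$(*_i)$] $x$ is a $K_i$-generic point of $X$, and the entries of $a_{i+1},\ldots,a_c$ are algebraically independent over $K_i(x)$.
\end{itemize}
Condition $(*_0)$ holds because $K_0(x,a)=K_0(x,a,b)$ has transcendence degree $c(N+1)+(n-c)=n+cN$ over $K_0$. Assume $(*_{i-1})$. The nontrivial linear relation $a_i\cdot(z_i-x)=0$ forces some coordinate $\tau_i$ of $z_i$, say the $j$th, to be transcendental over $K_{i-1}(x,a_{i+1},\ldots,a_c)$. Then $K_i=\overline{K_{i-1}(\tau_i)}$ satisfies $(*_i)$. Moreover, the hyperplane $T_j=\tau_iT_0$ is defined over $K_i$, contains $z_i$ and misses $x$.

These $s$ hyperplanes and $\{T_0=0\}$ cut out a divisor $Y\subset X$ defined over $K_s$. A positive multiple of the $K_s$-generic point $x$ comes from $\CH_0(Y)$. By Lemma \ref{spread}, this contradicts Chow nondegeneracy.
\end{proof}

\begin{proof}[Proof of Lemma \ref{spread}]
The group $\mathrm{Aut}(k/K)$ preserves $Y$ and rational equivalence, and it is transitive on $K$-generic points. So $mx'$ lies in the image for every $K$-generic $x'$. Given $z\in X(k)$, let $\Gamma$ be the normalization of an irreducible curve in $X$ through $z$ and $x$. Choose $\tilde z\in\Gamma$ over $z$ and, as $Y$ is ample, $\tilde y\in\Gamma$ over a point of $Y$. The group $\mathrm{Pic}^0(\Gamma)$ is divisible, so $\tilde z\sim\tilde y+mA$ for some divisor $A$. Since $k$ is uncountable, we can move $A$ off the countably many points whose images are not $K$-generic. Pushing forward to $X$ shows that $z$ lies in the image.
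\end{proof}

\section{Reciprocity for algebraic function fields}\label{reciprocitySection}
It remains to derive Proposition \ref{reciprocity} from the usual reciprocity law. We recall the notation from \cite[\S7.1]{GS06}. The Milnor group $K^M_N(F)$ of a field $F$ is generated by symbols $\{a_1,\ldots,a_N\}$ with $a_j\in F^*$. The relations say that symbols are multilinear and vanish when two entries add up to $1$. They imply that symbols are antisymmetric. For a point $P$ of a smooth curve $C$ over $\Omega$, the tame symbol $\partial_P\colon K^M_{N+1}(\Omega(C))\to K^M_N(\Omega)$ satisfies
\[
\partial_P\{\xi_P,\epsilon_1,\ldots,\epsilon_N\}=\{\epsilon_1(P),\ldots,\epsilon_N(P)\},\qquad
\partial_P\{\epsilon_0,\ldots,\epsilon_N\}=0
\]
whenever the $\epsilon_j$ are units at $P$.

\begin{theorem}[Suslin \cite{Sus79}; see {\cite[\S7.4]{GS06}}]\label{suslin}
If $C$ is a smooth projective connected curve over an algebraically closed field $\Omega$, then $\sum_{P\in C(\Omega)}\partial_P(\sigma)=0$ for every $\sigma\in K^M_{N+1}(\Omega(C))$.
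\end{theorem}

\begin{proof}[Proof of Proposition \ref{reciprocity}]
For $a\neq0,1$, two of $v(a)$, $v(1-a)$ and $0$ are equal. So
\[
\Delta\{a_1,\ldots,a_N\}=\det\bigl(v(a_1),\ldots,v(a_N)\bigr)
\]
defines a homomorphism $\Delta\colon K^M_N(\Omega)\to\QQ$. We have
\[
\Delta\bigl(\partial_P\{h_0,\ldots,h_N\}\bigr)=\det\bigl(v_P(h_0),\ldots,v_P(h_N)\bigr).
\]
Indeed, both sides are multilinear and antisymmetric with values in $\QQ$, so it is enough to compare them on the tuples $(\xi_P,\epsilon_1,\ldots,\epsilon_N)$ and $(\epsilon_0,\ldots,\epsilon_N)$. There they agree by the formulas for $\partial_P$. Now apply $\Delta$ to Theorem \ref{suslin}.
\end{proof}

\end{document}
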